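\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\mld}{\mathrm{mld}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Spherical varieties: minimal log discrepancies]
{Spherical varieties: the ascending chain condition for minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shokurov's ascending chain condition for minimal log discrepancies is proved at every point
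of a complex spherical variety with a Borel-stable boundary.
His index conjecture is proved for the same pairs at $\mathbb Q$-factorial points.
The proofs combine the universal families attached to wonderful varieties
with the lower semicontinuity of minimal log discrepancies.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $G$ be a connected complex reductive group and $B$ a Borel subgroup.
A normal $G$-variety is spherical if $B$ has an open orbit in it.
Toric varieties, determinantal varieties, normal reductive monoids and normal cones over
flag varieties are examples.
Luna reduced the classification of spherical homogeneous spaces to that of wonderful varieties
and conjectured a combinatorial answer for the latter (\cite{Lu}).
His conjecture was settled in \cite{Lo,CF,BP}.
In the approach of Cupit-Foutou, the spectrum of the total coordinate ring of a spherically closed
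wonderful variety appears as the universal family over an invariant Hilbert scheme.

In a given dimension there are finitely many such families, whereas spherical singularities
are unbounded. It is natural to ask which finiteness properties these singularities retain.
Two conjectures of Shokurov predict an answer in terms of the minimal log discrepancy.
The first asserts that, in bounded dimension, minimal log discrepancies satisfy the
ascending chain condition (ACC) when the coefficients of the boundary lie in a set with the
descending chain condition (DCC).
Together with lower semicontinuity, it implies termination of flips (\cite{Sh}).
The second, the index conjecture, asserts that the dimension and the minimal log discrepancy
bound the Cartier index of the canonical class.

For toric varieties with invariant boundary, both conjectures are theorems of Borisov and Ambro
(\cite{Bo,Am2,Am3}), based on work of Lawrence (\cite{Law}).
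Results on quotient singularities and on bounded pairs may be found in \cite{Mo,NS1,CL}.
The index conjecture fails for varieties which are not klt (\cite{NS2}).
For spherical varieties, criteria for terminal, canonical and log terminal singularities are
known (\textsl{see} \cite{P}). As far as we know, neither conjecture has been established for them.

By a \textit{spherical pair} we mean a spherical variety $X$ together with an effective $B$-stable
$\mathbb R$-divisor $\Delta$ such that $K_X+\Delta$ is $\mathbb R$-Cartier.
The group $G$ is allowed to vary, and $\Delta$ may involve colors.

\begin{thmA}[Theorem~\ref{acc}]
Let $d$ be an integer and let $I\subset[0,1]$ satisfy the DCC.
The numbers $\mld_x(X,\Delta)$, where $(X,\Delta)$ is a spherical pair of dimension at most $d$
with coefficients in $I$ and $x$ is any point of $X$, satisfy the ACC.
\end{thmA}

\begin{thmB}[Theorem~\ref{index}]
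Let $d$ be an integer, let $a\geq 0$, and let $I\subset[0,1]\cap\mathbb Q$ satisfy the DCC.
There is an integer $q>0$ such that, for every spherical pair $(X,\Delta)$ of dimension at most $d$
with coefficients in $I$, the divisor $q(K_X+\Delta)$ is Cartier at every $\mathbb Q$-factorial
closed point $x$ with $\mld_x(X,\Delta)=a$.
\end{thmB}

Let us state the limits of these results.
They are applications of the classification and do not have its scope.
They do not cover boundaries which are not $B$-stable, and we did not succeed in removing
$\mathbb Q$-factoriality from Theorem~B.
Both proofs use the lower semicontinuity of minimal log discrepancies, established in a recent
preprint of Landi (\cite{La}).

The first section recalls the families attached to wonderful varieties.
In the second section we show that a $\mathbb Q$-factorial spherical singularity is,
up to a smooth factor, a finite abelian quotient of a monomial base change of one of them.
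Apart from the coefficients of the boundary, two data remain unbounded:
the exponents of the base change and the finite group.

The third section provides a tool for each of these data.
When exponents tend to infinity, we drop the corresponding monomials and compare with the
limit by semicontinuity.
Passing to limits in this way is familiar from the study of log canonical thresholds (\cite{dFM}).
When the groups grow, they fill a compact group, as in Lawrence's argument.
We then deform a valuation along with the group element which acts on it,
and we control the change of its log discrepancy by one linear form (Proposition~\ref{perturb}).
Eigencoordinates on an equivariant resolution are used for a related purpose in \cite{HW}.

The two theorems are proved in the fourth section.
Appendix~\ref{groups} contains a lemma on compact groups and Appendix~\ref{examples} two examples.

\bigbreak
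\paragraph{\textbf{Notation}}
The ground field is $\mathbb C$ and varieties are irreducible.
The character group of $S$ is denoted by $\Xi(S)$.
A function or differential form $g$ is an \textsl{eigenvector of weight} $\wt(g)\in\Xi(S)$
if $\gamma^*g=\wt(g)(\gamma)\,g$ for all $\gamma\in S$.
For a vector $\nu$, we write $|\nu|$ for the sum of the absolute values of its entries.
We refer to \cite{T} for spherical varieties, to \cite{ADHL} for total coordinate rings and to
\cite{KM} for singularities of pairs.

\section{Wonderful varieties}

Let $X$ be a spherical variety with open orbit $G/H$.
The spherical closure $\overline H$ of $H$ is the subgroup of $N_G(H)$ which preserves each color.
The space $G/\overline H$ has a wonderful completion $Y$ (\cite{Kn}), which we call
\textsl{the wonderful variety of $X$}.
Its colors correspond bijectively to those of $X$, and $\dim Y\leq\dim X$.

\begin{proposition}\label{finite}
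The spherical varieties of dimension at most $d$ give rise to finitely many wonderful varieties,
up to isomorphisms which respect the boundary divisors and the colors.
\end{proposition}

\begin{proof}
The center of $G$ acts trivially on $Y$, so $G$ acts through an adjoint group.
A maximal torus of this group acts faithfully, hence has dimension at most $d$.
There are thus finitely many possible groups.
Each of them has finitely many spherical systems, and a spherical system determines the
wonderful variety (\cite{Lo,CF}). The last finiteness also follows from \cite{AB}.
\end{proof}

\subsection{Total coordinate ring}\label{cox}

Fix $Y$. Let $\mathcal D$ be its set of colors and $\Sigma$ its set of spherical roots.
Set
$$
Z=\mathrm{Spec}\,R(Y)\quad\mbox{and}\quad T=\Gm^{\mathcal D},
$$
where $R(Y)$ is the total coordinate ring.
When we deal with $Z$, the group $G$ is taken semisimple and simply connected.
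Let $s_\sigma$ ($\sigma\in\Sigma$) and $f_D$ ($D\in\mathcal D$) be the canonical sections of the
boundary divisors and of the colors.
The following facts are taken from Section~3 of \cite{Br}.

\begin{itemize}
\item The variety $Z$ is factorial, and spherical under $G\times T$.
\item The morphism $s=(s_\sigma):Z\to\A^\Sigma$ is flat and $G$-invariant.
Its fibers are spherical varieties, and no $f_D$ vanishes identically on a fiber.
\item The $s_\sigma$ and the $f_D$ are eigenvectors of $B\times T$.
The weights $\chi_\sigma\in\Xi(T)$ of the $s_\sigma$ are linearly independent, so they define a
surjection $T\to\Gm^\Sigma$.
\end{itemize}
By \cite{CF}, $s$ is the universal family mentioned in the introduction.

\begin{lemma}\label{canonical}
For every smooth variety $U$ and every morphism $U\to\A^\Sigma$, the scheme $Z\times_{\A^\Sigma}U$
is a Gorenstein variety with canonical singularities.
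\end{lemma}

\begin{proof}
Spherical varieties have rational singularities.
Thus $Z$ is Cohen--Macaulay and factorial, hence Gorenstein, and so are the fibers of $s$.
The scheme in question is flat over $U$, and its fibers are Gorenstein varieties with rational
singularities. It is therefore a Gorenstein variety, with rational singularities by \cite{E}.
\end{proof}

\subsection{Relation with spherical varieties}

\begin{theorem}[Theorem 4.3.2 in \cite{Br}]\label{brion}
Let $X$ be a complete spherical variety with wonderful variety $Y$, and let $X_1,\dots,X_N$ be its
$G$-stable prime divisors. Then
$$
\mathrm{Spec}\,R(X)\simeq Z\times_{\A^\Sigma}\A^N,
$$
where the morphism $\A^N\to\A^\Sigma$ is given by monomials.
The canonical sections of the colors and of the $X_i$ are the $f_D$ and the coordinates $x_i$.
The diagonalizable group $H_X$ with character group $\mathrm{Cl}(X)$ acts through a subgroup of
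$T\times\Gm^N$.
\end{theorem}

\section{Local models}

\subsection{Definition}\label{models}

Fix $Y$, a closed point $z\in Z$ and an integer $n\geq0$. Set
$$
\Sigma_z=\{\sigma\in\Sigma: s_\sigma(z)=0\},\qquad o=(z,0)\in Z\times\A^n .
$$
Given a family $\nu=(\nu_\sigma)_{\sigma\in\Sigma_z}$ of non-zero vectors of $\mathbb N^n$, define
\begin{align*}
Z_\nu&=\{(y,x)\in Z\times\A^n:\ s_\sigma(y)=x^{\nu_\sigma}\ \mbox{ for }\sigma\in\Sigma_z\},\\
T_\nu&=\{(\theta,\tau)\in T\times\Gm^n:\ \chi_\sigma(\theta)=\tau^{\nu_\sigma}\ \mbox{ for }\sigma\in\Sigma_z\}.
\end{align*}
Lemma~\ref{canonical} applies to $Z_\nu$, with $U=\A^{\Sigma\setminus\Sigma_z}\times\A^n$.
It still applies if some of the equations are omitted, or if the monomials are replaced by other
polynomials in $x$.

\begin{definition}
A \textsl{model of type $(Y,z,n)$} is a triple $(\nu,\Gamma,\delta)$.
Here $\nu$ is as above, $\Gamma$ is a finite subgroup of $T_\nu$ which fixes $o$, and $\delta$ is a
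family of non-negative real numbers $\delta_D$, $\delta_i$.
The indices are the colors $D$ with $f_D(z)=0$ and the integers $1\leq i\leq n$.
The \textsl{boundary} of the model is
$$
\Delta_\delta=\sum_D\delta_D\,\dv(f_D)+\sum_i\delta_i\,\dv(x_i).
$$
\end{definition}

We use the symbol $\Delta_\delta$ on $Z\times\A^n$ as well as on its subvarieties.

If a finite group $\Gamma$ acts on an affine pair $(V,\Theta)$, the \textsl{quotient pair}
$(V,\Theta)/\Gamma$ is the pair $(V/\Gamma,\overline\Theta)$ for which
$K_{V/\Gamma}+\overline\Theta$ pulls back to $K_V+\Theta$.
If $\Theta$ is effective, so is $\overline\Theta$.

\begin{lemma}\label{homogeneous}
The group $B\times T_\nu^\circ$ acts transitively on $\Omega\times\{0\}\subset Z_\nu$,
where $\Omega=(B\times T)z$.
Hence the germs of $(Z_\nu,\Delta_\delta)/\Gamma$ at the images of the closed points of
$\Omega\times\{0\}$ are pairwise isomorphic.
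\end{lemma}

\begin{proof}
Take $y$ in the open $B\times T$-orbit of $Z$, with all $s_\sigma(y)=1$.
Let $(y',x)\in Z_\nu$, with $y'=(b,\theta)y$ and $x\in\Gm^n$.
Then $(\theta,x)\in T_\nu$, so $(y',x)$ lies in the $B\times T_\nu$-orbit of $(y,1)$.
Thus $Z_\nu$ is spherical under $G\times T_\nu^\circ$, and $B\times T_\nu^\circ$ has finitely many
orbits in it.
The orbits contained in $\Omega\times\{0\}$ are permuted transitively by $T$.
Since $\Omega$ is irreducible, there is only one.
Finally, $B\times T_\nu^\circ$ commutes with $\Gamma$ and preserves $\Delta_\delta$.
\end{proof}

\subsection{The model attached to a spherical pair}

Two pointed pairs are \textsl{smoothly equivalent} if they are joined by a chain of smooth
morphisms of germs under which the boundaries correspond by pull-back.
This preserves the Cartier index of the log canonical class.
It changes the minimal log discrepancy at the closed point by the difference of the dimensions.

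\begin{proposition}\label{reduction}
For each $d$ there is a finite set of types $(Y,z,n)$ with the following property.
Let $(X,\Delta)$ be a spherical pair of dimension at most $d$ and $x$ a $\mathbb Q$-factorial closed
point. Then $(X,\Delta,x)$ is smoothly equivalent to $(Z_\nu,\Delta_\delta)/\Gamma$ at the image of $o$,
for a model of one of these types. The non-zero entries of $\delta$ are coefficients of $\Delta$.
\end{proposition}

\begin{proof}
Let $Y$ run through the list of Proposition~\ref{finite}, let $z$ run through representatives of
the finitely many $B\times T$-orbits of $Z$, and let $n\leq d$.

Replace $X$ by a normal equivariant completion.
An open subset $\widehat X$ of $\mathrm{Spec}\,R(X)$ has $X$ as good quotient by $H_X$, and the
quotient map is a torsor outside codimension two.
As $x$ is $\mathbb Q$-factorial, its fiber is a single orbit $H_X\hat x$ with finite stabilizer
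$\Gamma$; \textsl{see} Section~1.6 of \cite{ADHL}.
By the slice theorem, the stabilizers of nearby points lie in $\Gamma$.
Hence $\widehat X/\Gamma\to X$ is an $H_X/\Gamma$-torsor over a neighborhood of $x$.

Use the coordinates of Theorem~\ref{brion}.
Let $x'=(x_1,\dots,x_n)$ be those which vanish at $\hat x$, and let $x''$ be the others.
By flatness, the locus $x'=0$ has codimension $n$. It contains $H_X\hat x$, so $n\leq\dim X$.
The equations of $\widehat X$ read $s_\sigma=(x')^{\nu_\sigma}u_\sigma$, where $u_\sigma$ is a
monomial in $x''$. Let $\Sigma'=\{\sigma:\nu_\sigma\neq0\}$; this is the set of those $\sigma$ for
which $s_\sigma$ vanishes at $\hat x$.

Over the open set where $x''$ is invertible, consider
$$
P=\{(\theta,y,x',x'')\in T\times\widehat X:\ \chi_\sigma(\theta)u_\sigma(x'')=1\ \mbox{ for }\sigma\in\Sigma'\}.
$$
It is a torsor over this open set under the kernel of $T\to\Gm^{\Sigma'}$.
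By the map $(\theta y,x',x'')$, it is also an open subset of a torsor over an open subset of
$Z_\nu\times\Gm^{N-n}$, under the kernel of $T\to\Gm^\Sigma$.
The group $\Gamma$ acts trivially on $x''$. Let it act trivially on $\theta$.
Both torsors are defined by $\Gamma$-invariant units, so they descend to the quotients by $\Gamma$.
They respect the divisors of the $f_D$ and of the $x_i$.
We obtain a smooth equivalence with $(Z_\nu,\Delta_\delta)/\Gamma$ at a point $(y',0)$.
By Lemma~\ref{homogeneous}, $y'$ may be replaced by the chosen representative of its orbit.
\end{proof}

Models for which $Z_\nu$ is a point describe smooth points outside the boundary.
We disregard them from now on.

\section{Minimal log discrepancies}

\subsection{Definition}

Let $(X,\Delta)$ be a pair. For a prime divisor $F$ over $X$, let $a(F;X,\Delta)$ be its log
discrepancy. A \textsl{divisorial valuation} is a valuation $v=c\,\ord_F$ with $c\in\mathbb Q_{>0}$,
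and we put $a(v;X,\Delta)=c\,a(F;X,\Delta)$.
With this normalization, $a(v)$ is unchanged by restriction along a finite crepant morphism;
\textsl{see} Proposition~5.20 in \cite{KM} and its proof.

The minimal log discrepancy $\mld_x(X,\Delta)$ is the infimum of $a(v;X,\Delta)$ over the
$\mathbb Z$-valued divisorial valuations with center $\overline{\{x\}}$; it is $0$ at the generic
point of $X$. It equals $-\infty$ if the pair is not log canonical at $x$.
Otherwise it is non-negative and attained.
For a general closed point $x'$ of $\overline{\{x\}}$ we have (\cite{Am1})
\begin{equation}\label{generic}
\mld_{x'}(X,\Delta)=\mld_x(X,\Delta)+\dim\overline{\{x\}} .
\end{equation}

Let a finite group $\Gamma$ act on an affine pair $(V,\Theta)$ and fix a closed point $o$.
We denote by $\mld^\Gamma_o(V,\Theta)$ the minimal log discrepancy of the quotient pair at the image
of $o$. Call a valuation \textsl{$\Gamma$-integral} if it takes integer values on
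$\mathbb C(V)^\Gamma$. Then
$$
\mld^\Gamma_o(V,\Theta)=\inf\{a(v;V,\Theta): v \mbox{ divisorial, $\Gamma$-integral, centered at } o\}.
$$

The following statement was conjectured in \cite{Am1}.

\begin{theorem}[\cite{La}]\label{lsc}
Let $X$ be a normal complex variety and $\Delta$ an effective $\mathbb Q$-divisor with
$K_X+\Delta$ $\mathbb Q$-Cartier. The function $x\mapsto\mld_x(X,\Delta)$ is lower semicontinuous
on the set of closed points of $X$.
\end{theorem}

\subsection{Families}

We need two consequences of Theorem~\ref{lsc}.
Semicontinuity in families is considered in \cite{La}, and precise inversion of adjunction is
deduced from semicontinuity in \cite{PIA}.
We prove the equivariant forms used below and claim no novelty for them.

\begin{proposition}\label{family}
Let $f:\mathcal V\to\A^1$ be a flat affine morphism whose fibers are Gorenstein varieties of
positive dimension with canonical singularities.
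Let a finite group $\Gamma$ act on $\mathcal V$ over $\A^1$ and fix a section $c$.
Let $\Theta=\sum\theta_j\dv(g_j)$, where $\theta_j>0$ and the $g_j$ are $\Gamma$-eigenvectors which
vanish identically on no fiber. Then, for general $t$,
$$
\mld^\Gamma_{c(0)}(\mathcal V_0,\Theta|_{\mathcal V_0})\leq
\mld^\Gamma_{c(t)}(\mathcal V_t,\Theta|_{\mathcal V_t}).
$$
\end{proposition}

\begin{proof}
Denote the left-hand side by $m_0$. We may assume $m_0\geq0$.
Let $(X,\Delta)=(\mathcal V,\Theta)/\Gamma$.
Let $x_0\in X$ be the image of $c(0)$ and $\eta$ the generic point of the image of $c$.
The fibers $X_t=\mathcal V_t/\Gamma$ are normal, and adjunction induces on them the quotient pairs of
the $(\mathcal V_t,\Theta|_{\mathcal V_t})$.
By generic smoothness on a log resolution, the right-hand side equals $\mld_\eta(X,\Delta)$.

Lowering the $\theta_j$ does not decrease $m_0$, and the log discrepancy of a fixed divisor is
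continuous in the $\theta_j$.
We may therefore replace the $\theta_j$ by strictly smaller rational numbers.
Then $(\mathcal V_0,\Theta|_{\mathcal V_0})$ is klt at $c(0)$.
By Theorem~5.50 and Proposition~5.20 in \cite{KM}, we may shrink $X$ around $x_0$ so that
$(X,X_0+\Delta)$ is plt and $\lfloor\Delta\rfloor=0$.

Take a log resolution of this pair and of the maximal ideal of $x_0$.
Let $E_0$ be the strict transform of $X_0$ and let $E_1,\dots,E_l$ be the other components of the
normal crossing divisor. For $j\geq1$ put
$$
a_j=a(E_j;X,X_0+\Delta)>0,\qquad n_j=\ord_{E_j}(f).
$$
Let $\pi:X'\to X$ be the base change given by $f=\tau^N$.
Then $X'$ is normal and $K_{X'}+\dv(\tau)+\pi^*\Delta=\pi^*(K_X+X_0+\Delta)$.
Let $F$ be a divisor over $X'$ whose center is the point $x_0'$ above $x_0$, and let $v$ be the
restriction of $\ord_F$ to $\mathbb C(X)$. We have
$$
a(F;X',\pi^*\Delta)=\ord_F(\tau)+a(v;X,X_0+\Delta)\geq1+\sum_{j\geq1}a_j\,v(E_j).
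$$

We claim that the last sum is at least $m_0$, provided $N$ is large.
If $v(E_0)=0$, this follows from $\sum_{j\geq1} n_jv(E_j)=v(f)\geq N$.
Otherwise let $J=\{j\geq1:v(E_j)>0\}$.
The intersection of $E_0$ with the $E_j$, $j\in J$, is non-empty and lies over $x_0$.
Blowing up one of its components in $E_0$ gives a divisor over $X_0$ with center $x_0$ and
log discrepancy $\sum_{j\in J}a_j$. Hence this sum is at least $m_0$, and the claim follows.

Thus $\mld_{x_0'}(X',\pi^*\Delta)\geq m_0+1$.
As $\pi$ is \'etale outside $X_0$, Theorem~\ref{lsc} and (\ref{generic}) give
$\mld_\eta(X,\Delta)\geq m_0$.
\end{proof}

\begin{corollary}\label{pia}
Let a finite group $\Gamma$ act on an affine variety $V$ and fix $o$.
Let $h_1,\dots,h_r$ be eigenvectors which vanish at $o$.
Assume that, for $0\leq i\leq r$, the scheme $V_i=\{h_1=\dots=h_i=0\}$ is a Gorenstein variety of
codimension $i$ and positive dimension, with canonical singularities.
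Let $\Theta$ be a non-negative combination of divisors of eigenvectors which are non-zero on $V_r$.
Then
$$
\mld_o^\Gamma(V_r,\Theta|_{V_r})=\mld_o^\Gamma\Bigl(V,\Theta+\sum_i\dv(h_i)\Bigr).
$$
\end{corollary}

\begin{proof}
The inequality $\geq$ is the elementary direction of adjunction, applied in turn to the normal
divisors $V_i/\Gamma\subset V_{i-1}/\Gamma$.

For the converse, consider
$$
\mathcal V=\{h_i=tu_i,\ 1\leq i\leq r\}\subset V\times\A^r\times\A^1,
$$
where $u_i$ is given the weight of $h_i$.
Take the boundary $\Theta+\sum\dv(u_i)$ and the section $c(t)=(o,0,t)$.
The scheme $\mathcal V$ is Cohen--Macaulay with equidimensional fibers, hence flat over $\A^1$.
For $t\neq0$ the fiber is the pair on the right-hand side.
For $t=0$ it is the product of $(V_r,\Theta|_{V_r})$ and $(\A^r,\sum\dv(u_i))$.

Let $v$ be a $\Gamma$-integral divisorial valuation of this product, centered at $(o,0)$.
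Its restriction $w$ to $\mathbb C(V_r)$ is $\Gamma$-integral, divisorial and centered at $o$.
Write $w=c\,\ord_F$. Over the generic point of $F$, the divisor $F\times\A^r+\sum\dv(u_i)$ has
normal crossings, so $a(v)\geq a(w)$.
Proposition~\ref{family} now gives the inequality $\leq$.
\end{proof}

\subsection{Toric action}\label{toric}

Let a diagonalizable group $S$ act on a normal affine Gorenstein variety $V$ and fix a closed point
$o$, with maximal ideal $\mathfrak m$.
Let $g_1,\dots,g_l$ be non-zero eigenvectors in $\mathbb C[V]$ and let
$\Theta=\sum\theta_j\dv(g_j)$, with $\theta_j\geq0$.
Choose an eigenvector $\omega$ which generates the canonical sheaf at $o$, and set
\begin{equation}\label{kappa}
\kappa=\wt(\omega)-\sum_j\theta_j\wt(g_j)\in\Xi(S)\otimes\mathbb R .
\end{equation}
Let $\mathfrak s=\mathrm{Hom}(\Xi(S^\circ),\mathbb R)$.
Define $\exp:\mathfrak s\to S^\circ$ by $\chi(\exp\xi)=e^{2\pi i\langle\chi,\xi\rangle}$.

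\begin{proposition}\label{perturb}
Let $\Gamma\subset S$ be finite and let $v$ be a $\Gamma$-integral divisorial valuation centered
at $o$. There exist $\gamma\in\Gamma$, an open neighborhood $\mathcal N$ of $0$ in $\mathfrak s$ and
a constant $C>0$ with the following property.
If $\xi\in\mathcal N$ and $\gamma\exp\xi$ belongs to a finite subgroup $\Gamma'$ of $S$, then there
is a $\Gamma'$-integral divisorial valuation $v'$ centered at $o$ such that
$$
a(v';V,\Theta)\leq a(v;V,\Theta)+\langle\kappa,\xi\rangle,\qquad
v'(\mathfrak m)\geq 1/C,\qquad v'(g_j)\leq C\ \mbox{ for all }j.
$$
\end{proposition}

\begin{proof}
Take a projective equivariant log resolution $\mu:V'\to V$ of $\prod g_j$ and $\mathfrak m$,
with normal crossing divisor $E$.
After blowing up the strata of $E$, we may assume that an element of $S$ which fixes a point
preserves each component of $E$ through this point.

\smallbreak\noindent\textsl{Choice of $\gamma$.}
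Write $v=c\,\ord_F$. The inertia group of $F$ over $\mathbb C(V)^\Gamma$ is cyclic, of some order
$e$, and $ce\in\mathbb Z$ since $v$ is $\Gamma$-integral.
Some $\gamma\in\Gamma$ therefore induces an element of the inertia group which multiplies a
uniformizer by $e^{2\pi ic}$, to first order.
Then $\gamma$ fixes pointwise the center $\zeta$ of $v$ on $V'$, and every $\gamma$-eigenvector
$g\in\mathbb C(V)$ has eigenvalue $e^{2\pi iv(g)}$.

Intersect the fixed locus $(V')^\gamma$ with all components of $E$ which contain $\zeta$.
Let $W$ be the component of this intersection which contains $\zeta$.
It is smooth and $S^\circ$-stable. It lies over $o$, so it is projective.

At the generic point of $\zeta$, choose a minimal system of equations $y_1,\dots,y_p$ of $W$,
consisting of $\gamma$-eigenvectors and including equations of the components of $E$ through $\zeta$.
Put $e_i=v(y_i)>0$. Let $a_i$ be the log discrepancy of $\{y_i=0\}$; it equals $1$ if this divisor is
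not in $E$. As $(V',\sum\dv(y_i))$ is log canonical at the generic point of $\zeta$,
\begin{equation}\label{lower}
a(v;V,\Theta)\geq\sum_{i\leq p}a_ie_i .
\end{equation}

\smallbreak\noindent\textsl{Construction of $v'$.}
Assume that $\gamma'=\gamma\exp\xi$ has finite order.
Then $\xi$ is rational, so a positive multiple of $\xi$ is a one-parameter subgroup of $S^\circ$.
Consider its Bia{\l}ynicki-Birula decomposition of $W$, and the fixed component attached to the open
cell. This component is projective and $S^\circ$-stable, so it contains an $S^\circ$-fixed point $w$.
By the choice of the component, $\xi$ is non-negative on the weights of local coordinates of $W$ at $w$.

Choose local coordinates $y'_1,\dots,y'_d$ of $V'$ at $w$ which are eigenvectors for $\gamma$ and
for $S^\circ$. We may arrange that the components of $E$ through $w$ are coordinate hyperplanes and
that $W=\{y'_1=\dots=y'_p=0\}$.
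The eigenvalues of $\gamma$ on the conormal bundle of $W$ are constant along $W$.
So are its eigenvalues on the conormal lines of the components of $E$ which contain $W$.
We can thus number the coordinates so that, for $i\leq p$, the function $y'_i$ has eigenvalue
$e^{2\pi ie_i}$ and its divisor has log discrepancy $a_i$.
For $i>p$, the function $y'_i$ is $\gamma$-invariant. In that case put $e_i=0$, and let again $a_i$
be the log discrepancy of $\{y_i'=0\}$.

Let $\chi_i\in\Xi(S^\circ)$ be the weight of $y'_i$ and set
$$
e'_i=e_i+\langle\chi_i,\xi\rangle .
$$
The $\chi_i$ belong to a finite set which does not depend on $w$.
For $\xi$ in a small bounded neighborhood $\mathcal N$ of $0$, we thus have $e'_i\geq e_i/2$ for
$i\leq p$. Moreover $e'_i\geq0$ for $i>p$, by the choice of $w$.

Let $v'$ be the monomial valuation with $v'(y'_i)=e'_i$.
It is divisorial, since the $e_i'$ are rational. Its center on $V'$ lies in $W$, so its center on $V$
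is $o$. The element $\gamma'$ multiplies $y'_i$ by $e^{2\pi ie'_i}$.
Hence only monomials of integral value occur in the expansion of a $\gamma'$-invariant element of
$\mathcal O_{V',w}$. Every $\gamma'$-invariant rational function is a quotient of two such elements.
Therefore $v'$ is $\Gamma'$-integral for every finite group $\Gamma'$ which contains $\gamma'$.

\smallbreak\noindent\textsl{Estimates.}
Near $w$, write $\mu^*\omega$ as $\prod (y'_i)^{k_i}dy'_1\wedge\dots\wedge dy'_d$ and $\mu^*g_j$ as
$\prod(y'_i)^{n_{ji}}$, up to units.
These units are eigenvectors which do not vanish at $w$, so they have weight zero.
Since $a_i=k_i+1-\sum_j\theta_jn_{ji}$, we get $\sum a_i\chi_i=\kappa$ on $\mathfrak s$. Hence
$$
a(v';V,\Theta)=\sum_{i\leq d}a_ie'_i=\sum_{i\leq p}a_ie_i+\langle\kappa,\xi\rangle ,
$$
and (\ref{lower}) gives the first inequality.
One of the divisors $\{y'_i=0\}$ with $i\leq p$ lies over $o$, so
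$v'(\mathfrak m)\geq\min_{i\leq p}e_i/2$.
Finally, $v'(g_j)=\sum_i n_{ji}e'_i$ is bounded for $\xi\in\mathcal N$.
\end{proof}

\section{Shokurov's conjectures for spherical pairs}

\subsection{Sequences of models}

Fix a type $(Y,z,n)$ and a set $I\subset[0,1]$ which contains $0$ and satisfies the DCC.
Let $(\nu_k,\Gamma_k,\delta_k)_{k\geq1}$ be models of this type, with the entries of $\delta_k$ in $I$.
Write $\Delta_k=\Delta_{\delta_k}$ and
$$
m_k=\mld_o^{\Gamma_k}(Z_{\nu_k},\Delta_k).
$$

\begin{theorem}\label{key}
Assume that all $m_k\geq0$. After passing to a subsequence and renumbering it, we have
$$
\limsup_k m_k\leq m_1 .
$$
If equality holds, then $\delta_k$ does not depend on $k$.
If equality holds and $I\subset\mathbb Q$, then the log canonical classes of the pairs
$(Z_{\nu_k},\Delta_k)/\Gamma_k$ have bounded Cartier index at the image of $o$.
\end{theorem}

\begin{proof}
\textsl{Choice of the subsequence.}
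We may assume that each entry of $\delta_k$ is non-decreasing in $k$.
We may also assume that $\Sigma_z=\Sigma_0\sqcup\Sigma_\infty$, where $\nu_{k,\sigma}=\nu_\sigma$ is
constant for $\sigma\in\Sigma_0$ and $|\nu_{k,\sigma}|\to\infty$ for $\sigma\in\Sigma_\infty$.
On $V=Z\times\A^n$, put $h_{k,\sigma}=s_\sigma-x^{\nu_{k,\sigma}}$ and
$$
h_{\infty,\sigma}=\left\{\begin{array}{ll}
s_\sigma-x^{\nu_\sigma}&\mbox{ if }\sigma\in\Sigma_0,\\
s_\sigma&\mbox{ if }\sigma\in\Sigma_\infty .
\end{array}\right.
$$
Let $Z_\infty\subset V$ be the common zero locus of the $h_{\infty,\sigma}$.
Let $S$ be the group of all $(\theta,\tau)\in T\times\Gm^n$ which fix $o$ and satisfy
$\chi_\sigma(\theta)=\tau^{\nu_\sigma}$ for $\sigma\in\Sigma_0$.
It contains every $\Gamma_k$, and the $h_{\infty,\sigma}$ are eigenvectors of $S$.
By Lemma~\ref{limit}, we may assume that all $\Gamma_k$ lie in a compact subgroup $S_\infty$ of $S$,
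and that every non-empty open subset of $S_\infty$ meets $\Gamma_k$ for all large $k$.
Let $\mathfrak s_\infty\subset\mathfrak s$ be the Lie algebra of $S_\infty$.

\smallbreak\noindent\textsl{Degeneration of the first model.}
Consider the subscheme $\mathcal V\subset V\times\A^1$ given by
$$
s_\sigma=x^{\nu_\sigma}\quad(\sigma\in\Sigma_0),\qquad
s_\sigma=t\,x^{\nu_{1,\sigma}}\quad(\sigma\in\Sigma_\infty).
$$
It is a base change of $s$. By Section~\ref{cox}, Proposition~\ref{family} applies to it, with the
group $\Gamma_1$, the boundary $\Delta_1$ and the constant section $o$.
Its special fiber is $Z_\infty$.

For $t\neq0$, choose $\theta\in T$ with $\chi_\sigma(\theta)=1$ on $\Sigma_0$ and
$\chi_\sigma(\theta)=t^{-1}$ on $\Sigma_\infty$.
Then $\theta$ maps $\mathcal V_t$ isomorphically onto $Z_{\nu_1}$.
It commutes with $\Gamma_1$, preserves $\Delta_1$ and sends $o$ to $(\theta z,0)$.
By Lemma~\ref{homogeneous}, $\mld_o^{\Gamma_1}(\mathcal V_t,\Delta_1)=m_1$.

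Set $\Theta=\Delta_1+\sum_\sigma\dv(h_{\infty,\sigma})$.
Corollary~\ref{pia} and Proposition~\ref{family} give
$$
\mld_o^{\Gamma_1}(V,\Theta)=\mld_o^{\Gamma_1}(Z_\infty,\Delta_1)\leq m_1 .
$$
Hence there is a $\Gamma_1$-integral divisorial valuation $v$ of $V$, centered at $o$, with
$a(v;V,\Theta)\leq m_1$.

\smallbreak\noindent\textsl{Transfer to the other models.}
Apply Proposition~\ref{perturb} to $v$. We obtain $\gamma\in\Gamma_1\subset S_\infty$, a neighborhood
$\mathcal N$ and a constant $C$. Let $\varepsilon$ be a real number for which
$$
\mathcal N_\varepsilon=\{\xi\in\mathcal N\cap\mathfrak s_\infty:\langle\kappa,\xi\rangle<\varepsilon\}
$$
is non-empty. The set $\gamma\exp\mathcal N_\varepsilon$ is open in $S_\infty$, so it meets $\Gamma_k$
for all large $k$. For these $k$ we get $\Gamma_k$-integral divisorial valuations $v_k$ centered at
$o$, with
$$
a(v_k;V,\Theta)<m_1+\varepsilon,\qquad v_k(\mathfrak m)\geq1/C,\qquad v_k(h_{\infty,\sigma})\leq C .
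$$
Take $k$ so large that $|\nu_{k,\sigma}|>C^2$ for all $\sigma\in\Sigma_\infty$.
Then $v_k(x^{\nu_{k,\sigma}})>v_k(s_\sigma)$ for these $\sigma$.
Thus $v_k(h_{k,\sigma})=v_k(h_{\infty,\sigma})$ for all $\sigma\in\Sigma_z$.
The functions which occur in $\Delta_k$ lie in $\mathfrak m$, so
$v_k(\Delta_k-\Delta_1)\geq|\delta_k-\delta_1|/C$.
By Corollary~\ref{pia},
\begin{equation}\label{main}
m_k=\mld_o^{\Gamma_k}\Bigl(V,\Delta_k+\sum_\sigma\dv(h_{k,\sigma})\Bigr)
<m_1+\varepsilon-\frac{|\delta_k-\delta_1|}{C}
\end{equation}
for all large $k$.

Every $\varepsilon>0$ is allowed in (\ref{main}), so $\limsup m_k\leq m_1$.
Suppose that equality holds. As $|\delta_k-\delta_1|$ is non-decreasing, it vanishes for all $k$.
Moreover, $\kappa$ vanishes on $\mathfrak s_\infty$, since otherwise some $\varepsilon<0$ would be
allowed.

\smallbreak\noindent\textsl{The index.}
Suppose in addition that $I\subset\mathbb Q$, and let $q$ be a common denominator of the entries of
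$\delta=\delta_1$. Consider the character
$$
\chi=q\,\wt(\omega)-q\sum_\sigma\wt(h_{\infty,\sigma})-\sum_Dq\delta_D\wt(f_D)-\sum_iq\delta_i\wt(x_i)
$$
of $S$. It induces $q\kappa$ on $\mathfrak s$, so its restriction to $S_\infty$ has a finite order $q'$.
Let $\omega_k$ be the residue of $\omega/\prod_\sigma h_{k,\sigma}$ on $Z_{\nu_k}$. The form
$$
\omega_k^{\otimes q}\prod_Df_D^{-q\delta_D}\prod_ix_i^{-q\delta_i}
$$
generates $q(K_{Z_{\nu_k}}+\Delta_k)$ at $o$.
Its weight under $\Gamma_k$ is $\chi$, because $h_{k,\sigma}$ and $h_{\infty,\sigma}$ have the same
weight under $\Gamma_k$.
Its $q'$-th power is therefore invariant. It descends to a generator of $qq'$ times the log canonical
class of the quotient pair.
\end{proof}

\subsection{The two conjectures}

\begin{theorem}\label{acc}
Let $I\subset[0,1]$ satisfy the DCC. The minimal log discrepancies, at arbitrary points, of the
spherical pairs of dimension at most $d$ with coefficients in $I$ satisfy the ACC.
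\end{theorem}

\begin{proof}
By Theorem~\ref{key}, the minimal log discrepancies of the models of a fixed type, with coefficients
in $I\cup\{0\}$, contain no strictly increasing sequence.
The ACC is preserved by finite unions and by translations.
Proposition~\ref{reduction} thus proves the theorem for $\mathbb Q$-factorial closed points.

Now let $x$ be any point at which $(X,\Delta)$ is log canonical.
It has a quasi-projective $G$-stable neighborhood, and we replace $X$ by this neighborhood.
A normal projective equivariant completion of $X$ has a finitely generated total coordinate ring.
Variation of the quotient by $H_X$ therefore yields a small projective morphism $X'\to X$ with $X'$
$\mathbb Q$-factorial (\cite{ADHL}).
It is equivariant, since a finite cover of $G$ acts on the total coordinate ring and commutes with $H_X$.
Let $\Delta'$ be the strict transform of $\Delta$.
Then $(X',\Delta')$ is a spherical pair with the same coefficients, and it is crepant to $(X,\Delta)$.

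Let $x'$ be the generic point of the center on $X'$ of a divisor which computes $\mld_x(X,\Delta)$.
Then $\mld_x(X,\Delta)=\mld_{x'}(X',\Delta')$.
By (\ref{generic}), this number differs from the minimal log discrepancy at a closed point of $X'$ by
an integer between $0$ and $d$. The theorem follows.
\end{proof}

\begin{theorem}\label{index}
Let $I\subset[0,1]\cap\mathbb Q$ satisfy the DCC and let $a\geq0$.
The Cartier index of $K_X+\Delta$ at $x$ is bounded in terms of $d$, $I$ and $a$, for all spherical
pairs $(X,\Delta)$ of dimension at most $d$ with coefficients in $I$ and all $\mathbb Q$-factorial
closed points $x$ with $\mld_x(X,\Delta)=a$.
\end{theorem}

\begin{proof}
Suppose that the index tends to infinity along a sequence of such points.
By Proposition~\ref{reduction}, we may assume that the varieties have the same dimension and that
their models have the same type.
The numbers $m_k$ are then all equal, so equality holds in Theorem~\ref{key}.
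The index is therefore bounded along a subsequence, a contradiction.
\end{proof}

\appendix

\section{Finite subgroups of a diagonalizable group}\label{groups}

The following lemma is a form of the argument of \cite{Law}.

\begin{lemma}\label{limit}
Let $(\Gamma_k)$ be a sequence of finite subgroups of a diagonalizable group $S$.
After passing to a subsequence, there is a compact subgroup $S_\infty$ which contains all $\Gamma_k$,
and such that every non-empty open subset of $S_\infty$ meets $\Gamma_k$ for all large $k$.
\end{lemma}

\begin{proof}
All $\Gamma_k$ lie in the maximal compact subgroup of $S$, and the closed subgroups of a compact Lie
group satisfy the DCC.
Let $S_\infty$ be minimal among the compact subgroups which contain $\Gamma_k$ for infinitely many
$k$, and keep only these $k$.
By minimality, a non-trivial character of $S_\infty$ is non-trivial on $\Gamma_k$ for all large $k$.
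Its mean value over $\Gamma_k$ is then zero.
As the characters span a dense space of continuous functions, the uniform measures on the $\Gamma_k$
converge weakly to the Haar measure of $S_\infty$. The lemma follows.
\end{proof}

\section{Two examples}\label{examples}

\begin{example}
Let $G=\mathrm{Sp}_{2p}$ with $p\geq3$.
The Grassmannian $Y$ of planes in $\mathbb C^{2p}$ is wonderful of rank one, and its boundary consists
of the isotropic planes.
Here $Z$ is the affine cone over $Y$ and $s$ is the linear form given by the symplectic form.
At the vertex, the models are finite abelian quotients of
$$
\{(y,x)\in Z\times\A^n:\ s(y)=x_1^{\nu_1}\cdots x_n^{\nu_n}\}.
$$
Already for $n=1$, both the exponent and the order of the group are unbounded.
Like $Z$, these hypersurfaces are not local complete intersections.
\end{example}

\begin{example}
The bound on the dimension in Theorem~\ref{acc} cannot be replaced by a bound on the rank.
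Let $p\geq2$ and let the group $\mu_q$ of $q$-th roots of unity act on $\A^p$ by scalars.
The quotient is a spherical $\mathrm{GL}_p$-variety of rank one.
Its minimal log discrepancy at the vertex is $p/q$, and every positive rational number arises in
this way.
\end{example}

\end{document}
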